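# A short proof of the optimal growth theorem for frequently hypercyclic harmonic functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gilmore, Saksman and Tylli constructed harmonic functions on $\mathbb R^N$ that are frequently hypercyclic for $\partial/\partial x_k$ and whose $L^2$-means grow at the minimal rate $e^r/r^{N/2-3/4}$. We give a short, self-contained proof of their theorem. Whittaker's integral turns the derivative into an unweighted backward shift, and the function is obtained by filling dyadic blocks of coefficients periodically. The same proof gives one function that works for countably many directional derivatives at once.

## 1. Introduction

Let $N\ge2$, and give the space of real harmonic functions on $\mathbb R^N$ the topology of locally uniform convergence. A function $h$ is *frequently hypercyclic* for an operator $T$ on this space if $\{s\in\mathbb N:T^sh\in U\}$ has positive lower density for every nonempty open set $U$. Write

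$$M_2(h,r)^2=\int_{S^{N-1}}|h(r\xi)|^2\,d\sigma(\xi),$$

where $\sigma$ is normalised surface measure.

**Theorem** (Gilmore–Saksman–Tylli [5]). *Let $N\ge2$, $1\le k\le N$ and $C>0$. There is a harmonic function $h$ on $\mathbb R^N$, frequently hypercyclic for $\partial/\partial x_k$, such that*

$$M_2(h,r)\le C\,\frac{e^r}{r^{N/2-3/4}}\qquad\text{for all } r>0. \tag{1}$$

### Previous results

Aldred and Armitage [1] found the sharp growth rate for ordinary hypercyclicity. For frequent hypercyclicity, Blasco, Bonilla and Grosse-Erdmann [3, Theorem 4.2] obtained (1) for large $r$, with $C$ replaced by any function tending to infinity. They showed that $C$ cannot be replaced by a function tending to zero, and asked whether a constant is possible. Drasin and Saksman [4] solved the corresponding problem for entire functions, and [5] adapted their construction to prove the Theorem.

The proof in [5] is the only one I know of. It has three main parts:

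- It imports Kuran's orthogonal decomposition by axial polynomials [6], together with the harmonic primitives and norm estimates that Aldred and Armitage derived from it.
- It proves frequent hypercyclicity by two $L^2$ tail estimates and a Poisson kernel bound. The case $N=2$ is deduced from [4].
- It bounds the growth by estimating a series uniformly along arithmetic progressions. This uses an asymptotic estimate from [3], a lemma on unimodal sequences, and the second derivative of $\log\Gamma$.

### What is new

The proof below needs none of these ingredients and covers all $N\ge2$.

- Whittaker's integral replaces the theory of harmonic primitives. One Gaussian integral gives the required norm estimate.
- The integral has an obvious *pointwise* bound, so frequent hypercyclicity reduces to the tail of an exponential series.
- The coefficients have bounded mean square between consecutive squares. This bounds the growth of the whole function at once, with no estimates along progressions and no summation over target polynomials.

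Section 4 records a strengthening that needs no further estimates.

The integral representation is classical and goes back to Whittaker [8]. From Drasin and Saksman [4] I take the idea of repeating each target on blocks selected by divisibility by powers of two, the use of a crude coefficient bound for tails, and the grouping between consecutive squares by means of inequality (8). Dyadic blocks have been used for Taylor shifts on the disc; see Mouze and Munnier [7].

Besides calculus and linear algebra, we use two textbook facts from [2]. Harmonic polynomials are dense among harmonic functions on $\mathbb R^N$. A locally uniformly convergent series of harmonic functions has a harmonic sum and can be differentiated term by term.

### Reductions

By symmetry we consider only $D=\partial/\partial x_1$. The notation $A\lesssim B$ means $A\le KB$ with $K$ depending only on $N$.

It suffices to find a frequently hypercyclic vector $h$ in the space $\mathcal H$ of *complex-valued* harmonic functions that satisfies (1) with *some* constant. Indeed, for $\varepsilon>0$ the map $h\mapsto\varepsilon\operatorname{Re}h$ is a continuous surjection onto the real space and commutes with $D$. It therefore preserves frequent hypercyclicity, and $M_2(\varepsilon\operatorname{Re}h,r)\le\varepsilon M_2(h,r)$.

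## 2. The derivative as a shift

Write $x=(x_1,y)\in\mathbb R\times\mathbb R^{N-1}$. Let $\Omega$ be the unit sphere of $\mathbb R^{N-1}$, with uniform probability measure $d\omega$. For $N=2$ this means $\Omega=\{\pm1\}$. For a continuous function $f:\Omega\to\mathbb C$ with supremum norm $\|f\|$, and for $n\ge0$, put

$$z_\omega(x)=x_1+i\,\omega\cdot y,\qquad W_nf(x)=\int_\Omega \frac{z_\omega(x)^n}{n!}\,f(\omega)\,d\omega .$$

Each $z_\omega^n$ is harmonic because $1+i^2|\omega|^2=0$. So $W_nf$ belongs to the space $\mathcal H_n$ of complex homogeneous harmonic polynomials of degree $n$. Since $Dz_\omega=1$ and $|z_\omega(x)|\le|x|$, we have

$$DW_nf=W_{n-1}f,\qquad |W_nf(x)|\le\|f\|\frac{|x|^n}{n!}, \tag{2}$$

where $W_{-1}=0$.

**Lemma.** (a) *Every element of $\mathcal H_n$ has the form $W_nf$.*

(b) *For $n\ne m$, the functions $W_nf$ and $W_mg$ are orthogonal on spheres centred at the origin. For $n\ge1$,*

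$$M_2(W_nf,r)^2\lesssim \frac{\|f\|^2}{n^{N-2}}\Big(\frac{r^n}{n!}\Big)^2 .$$

*Proof.* (a) The case $n=0$ is clear, so let $n\geq1$. The range of $W_n$ is finite-dimensional, hence closed. Letting $f\,d\omega$ tend to a point mass shows that it contains every $z_\omega^n$. It remains to see that these functions span $\mathcal H_n$.

Since $D^2H=-\Delta_yH$, a polynomial $H\in\mathcal H_n$ is determined by its Cauchy data $(H,DH)|_{x_1=0}$. These are homogeneous polynomials in $y$ of degrees $n$ and $n-1$. The two functions $z_\omega^n\pm(-1)^nz_{-\omega}^n$ have Cauchy data

$$\big(2(i\omega\cdot y)^n,\ 0\big)\qquad\text{and}\qquad\big(0,\ 2n(i\omega\cdot y)^{n-1}\big).$$

By polarisation, the $d$-th powers of real linear forms span the homogeneous polynomials of degree $d$. So linear combinations of the $z_\omega^n$ attain all possible Cauchy data.

(b) By homogeneity we may take $r=1$. Let $\gamma$ be the standard Gaussian measure on $\mathbb R^N$. For $c\in\mathbb C^N$ we have $\int e^{c\cdot x}d\gamma=e^{c\cdot c/2}$, where the dot product is bilinear. Taking $c=(s+t,\ is\omega-it\eta)$ gives

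$$\int e^{sz_\omega+t\overline{z_\eta}}\,d\gamma=e^{st(1+\omega\cdot\eta)} .$$

Compare the coefficients of $s^nt^m$ and integrate against $f(\omega)\overline{g(\eta)}$:

$$\int W_nf\,\overline{W_mg}\,d\gamma=\frac{\delta_{nm}}{n!}\iint(1+\omega\cdot\eta)^nf(\omega)\overline{g(\eta)}\,d\omega\, d\eta . \tag{3}$$

In polar coordinates, the left side is $\int|x|^{n+m}d\gamma$ times the inner product on the unit sphere. This proves orthogonality.

Now take $m=n\ge1$ and $g=f$. By Stirling's formula,

$$\int|x|^{2n}d\gamma=\frac{2^n\,\Gamma(n+N/2)}{\Gamma(N/2)}\gtrsim 2^n\,n!\,n^{(N-2)/2}.$$

So by (3) it suffices to show that

$$\int_\Omega\Big(\frac{1+\omega\cdot\eta}{2}\Big)^nd\omega\lesssim n^{-(N-2)/2}.$$

This is trivial for $N=2$. For $N\ge3$, let $\theta$ be the angle between $\omega$ and $\eta$. The integral is a constant multiple of

$$\int_0^\pi\cos^{2n}(\theta/2)\sin^{N-3}\theta\,d\theta\le\int_0^\infty e^{-n\theta^2/4}\,\theta^{N-3}\,d\theta\lesssim n^{-(N-2)/2}.\qquad\square$$

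## 3. Proof of the Theorem

### The function

Let $P_1,P_2,\dots$ be a dense sequence of polynomials in $\mathcal H$ in which every term occurs infinitely often. By part (a) of the Lemma, each $P_j$ is represented by a finite *word* $(a_{j,0},\dots,a_{j,L_j-1})$ of continuous functions on $\Omega$. By appending zeros, we can arrange that the lengths $L_1<L_2<\cdots$ are powers of two and that

$$P_j=\sum_{0\le \ell<L_j}W_\ell\, a_{j,\ell},\qquad \sum_{0\le \ell<L_j}\|a_{j,\ell}\|^2\le L_j . \tag{4}$$

Whenever $m$ is a positive odd multiple of $L_j$, fill the block $[2^m,2^{m+1})$ with copies of the $j$-th word:

$$f_n=a_{j,\;n\bmod L_j}\qquad(2^m\le n<2^{m+1}).$$

Set all other $f_n$ equal to zero. There is no conflict, because $L_j$ is the largest power of two dividing $m$. Also $L_j\le m\le2^{m-1}$, so $L_j$ divides $2^{m-1}$ and each half of the block consists of whole copies. Define

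$$h=\sum_{n\ge1}W_nf_n .$$

By (4) and the inequalities $L_j\le m\le n$,

$$\|f_n\|^2\le n. \tag{5}$$

Hence, by (2), the series converges locally uniformly, $h\in\mathcal H$, and

$$D^sh=\sum_{\ell\ge0}W_\ell f_{s+\ell}.$$

### Frequent hypercyclicity

Let $E_j$ be the set of starting positions of those copies of the $j$-th word that lie in the first half of their block. A block $[2^m,2^{m+1})$ assigned to $j$ contains $2^{m-1}/L_j$ such positions. These exponents $m$ form an arithmetic progression, so $E_j$ has positive lower density. Explicitly, counting in the last such block completed before a given time shows that the lower density is at least $4^{-L_j-1}/L_j$.

Let $s\in E_j\cap[2^m,2^{m+1})$. The first $L_j$ terms of $D^sh$ add up to $P_j$. For $\ell\ge L_j$ we have $\|f_{s+\ell}\|^2\le4\ell$:

- If $s+\ell<2^{m+1}$, then (4) gives $\|f_{s+\ell}\|^2\le L_j\le\ell$.
- Otherwise $\ell>2^{m-1}>s/3$, and (5) gives $\|f_{s+\ell}\|^2\le s+\ell\le4\ell$.

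So by (2), for every $R>0$,

$$\sup_{s\in E_j}\ \sup_{|x|\le R}|D^sh(x)-P_j(x)|\le\sum_{\ell\ge L_j}2\sqrt\ell\,\frac{R^\ell}{\ell!}\longrightarrow0\qquad(j\to\infty). \tag{6}$$

Any nonempty open set $U\subset\mathcal H$ contains a polynomial that equals $P_j$ for infinitely many $j$. For a large enough such $j$, (6) gives $D^sh\in U$ for all $s\in E_j$. Thus $h$ is frequently hypercyclic.

### Growth

Fix an integer $q\ge1$. A copy of a word that meets $[q^2,(q+1)^2)$ has length $L_j\le m\le2\log_2(q+1)\le2q$. The copies are disjoint, so those meeting this interval have total length at most $(2q+1)+4q\le7q$. By (4),

$$\sum_{q^2\le n<(q+1)^2}\|f_n\|^2\le7q . \tag{7}$$

Let $r>0$, and put $t_n=|\sqrt r-\sqrt n|$ for $n\geq1$. Use $n!\ge\sqrt n\,(n/e)^n$, and then $u\le e^{u-1}$ with $u=\sqrt{r/n}$, to get

$$\frac{r^n}{n!}\le\frac{e^nu^{2n}}{\sqrt n}\le\frac{e^{2\sqrt{rn}-n}}{\sqrt n}=\frac{e^{\,r-t_n^2}}{\sqrt n}. \tag{8}$$

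Also $r/n\le(1+t_n)^2$. Part (b) of the Lemma now gives

$$
\begin{aligned}
r^{N-3/2}e^{-2r}M_2(h,r)^2
&\lesssim\sum_{n\ge1}\frac{\|f_n\|^2}{\sqrt n}\Big(\frac rn\Big)^{N-3/2}e^{-2t_n^2}\\
&\le\sum_{n\ge1}\frac{\|f_n\|^2}{\sqrt n}\,(1+t_n)^{2N-3}e^{-2t_n^2}\\
&\lesssim\sum_{n\ge1}\frac{\|f_n\|^2}{\sqrt n}\,e^{-t_n}.
\end{aligned}
$$

For $q^2\le n<(q+1)^2$ we have $\sqrt n\ge q$ and $t_n\ge|\sqrt r-q|-1$. By (7), the last sum is therefore at most

$$7e\sum_{q\ge1}e^{-|\sqrt r-q|}\le\frac{14e}{1-e^{-1}}.$$

So $h$ satisfies (1) for all $r>0$, with a constant depending only on $N$. By the reductions in Section 1, the Theorem follows. $\square$

## 4. Countably many directions at once

**Corollary.** *Let $V$ be a countable set of unit vectors in $\mathbb R^N$, and let $C>0$. There is a harmonic function satisfying (1) that is frequently hypercyclic for every directional derivative $\partial_v$ with $v\in V$. In particular, one function serves for all of $\partial/\partial x_1,\dots,\partial/\partial x_N$.*

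*Proof.* Fix a countable dense set of polynomials in $\mathcal H$. List pairs $(P_j,v_j)$ so that each of these polynomials is paired with each $v\in V$ infinitely often. Choose orthogonal maps $R_j$ with $R_jv_j=e_1$, and let the $j$-th word represent $P_j\circ R_j^{-1}$. Define $(f_n)$ as before. In the series for $h$, replace $W_nf_n$ by $(W_nf_n)\circ R_j$ on the blocks assigned to $j$.

The $n$-th term still lies in $\mathcal H_n$ and has the same $L^2$-means, so the growth estimate is unchanged. For a unit vector $v$ and an orthogonal map $R$,

$$\partial_v\big[(W_nf)\circ R\big]=\big(W_{n-1}(gf)\big)\circ R,\qquad g(\omega)=z_\omega(Rv).$$

Here $\|g\|\le1$, and $g\equiv1$ if $Rv=e_1$. So for $s\in E_j$, the first $L_j$ terms of $\partial_{v_j}^sh$ add up to $P_j$, and the remaining terms obey the same bounds as before. Thus (6) holds with $\partial_{v_j}$ in place of $D$, which gives frequent hypercyclicity for each $v\in V$. Finally, pass to $\varepsilon\operatorname{Re}h$ with $\varepsilon$ small. $\square$
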